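\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\HC}{\mathcal C}
\newcommand{\HF}{\mathcal F}
\newcommand{\HE}{\mathcal E}
\newcommand{\HX}{\mathcal X}
\newcommand{\HO}{\mathcal O}
\newcommand{\HD}{\mathcal D}

\title[Optimal immersions without straight segments]{Optimal planar immersions without straight segments at the double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagemann and von der Mosel minimized a truncated tangent-point energy with exponent $q>2$ among generic plane curves of a given topological type that are straight within arclength $\eta$ of their double points. They left open what happens as $\eta\to0$. For every $q>2$ we compute the Gamma limit of the finite part of their energy as $\eta\to0$. If $q$ exceeds a universal constant, the limit functional has a minimizer in every component of the space of generic immersions, with no constraint on shape. The constrained minimizers then subconverge in $C^1$ to such a curve, which has the same Arnold invariants and crosses itself at right angles. Both existence and convergence fail for $q$ close to $2$, in every component with a double point. We also show, for all $q>2$, that convergence fails if straightness is dropped before the truncation is removed. The main tool is a calibration for the orthogonal cross.
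\end{abstract}
\maketitle

\section{Introduction}

A closed immersed plane curve is \emph{generic} if its only multiple points are transverse double points. Up to regular homotopy, immersions are classified by their winding number \cite{Wh}. The generic ones fall into many more components, on each of which Arnold's invariants $J^+$, $J^-$ and $\mathit{St}$ are constant \cite{Ar}.

Lagemann and von der Mosel \cite{LM} select a representative of each component by minimizing a tangent-point energy from which the double points have been cut out. Their competitors must be straight within arclength $\eta$ of each double point, and different double points must be $2\eta$ apart along the curve. The resulting curve $\G^\eta$ depends on this auxiliary length. As $\eta\to0$, only uniform subconvergence to a Lipschitz curve is known. The authors expect right angles and straight segments to persist \cite[Section 1.3, Remark 1]{LM}.

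One would like to know that the $\G^\eta$ subconverge in $C^1$, within the same component, to a curve that is optimal without any constraint. We prove this for all large exponents and all components, and we disprove it for exponents close to $2$.

\subsection{Compartments and truncated energies}
Let $\T=\R/\mathbb Z$, identify $\R^2$ with $\mathbb C$, and let $q>2$. A \emph{compartment} is a component of the $C^1$-open set of generic immersions $\T\to\R^2$. We fix a compartment with $n\ge1$ double points and write $\HC$ for the set of its unit speed curves.

For $\g\in\HC$ let $\g(u_i)=\g(v_i)$, $i=1,\dots,n$, be the double points. Let $T(\g)$ be the set of these $2n$ parameters and $\Lambda(\g)$ the least distance between two of them. We call $\g$ \emph{right-angled} if all intersection angles are $\pi/2$. With $B_\delta(u)=(u-\delta,u+\delta)$, let $Y_\delta(\g)$ be the union of the squares $B_\delta(u_i)\times B_\delta(v_i)$ and $B_\delta(v_i)\times B_\delta(u_i)$. For $\delta\le\Lambda(\g)/2$ put
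\[
\TP_{q,\delta}(\g)=\iint_{\T^2\setminus Y_\delta(\g)}k^q\,dx\,dy,\qquad
k(x,y)=\frac{\operatorname{dist}(\g(y),\g(x)+\R\g'(x))}{|\g(y)-\g(x)|^2}.
\]
This is $2^{-q}$ times the energy of \cite{LM}. For curves of other lengths we use arclength parameters, so that $\TP_{q,L\delta}(L\g)=L^{2-q}\TP_{q,\delta}(\g)$. The admissible class of \cite{LM} is
\[
\HF_\eta=\{\g\in\HC:\ \Lambda(\g)\ge2\eta,\ \g\text{ is affine on }B_\eta(u)\text{ for all }u\in T(\g)\}.
\]

\subsection{Earlier work}
For embedded curves the tangent-point energy was analysed by Strzelecki and von der Mosel \cite{SM}, and its energy space was found by Blatt \cite{Bl}. Dunning \cite{Du} studied a truncated M\"obius energy on restricted classes of figure-eight curves, including the relaxation of the restrictions. We use the following results of \cite{LM}.
\begin{enumerate}
\item[(F1)] For some $\eta_1>0$ the class $\HF_{\eta_1}$ contains a right-angled $C^{1,1}$ curve. It can be obtained from any smooth curve in the compartment by changes near the double points and normalization (Theorem 1.2 and its proof).
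\item[(F2)] For $\eta\le\eta_1$ and $\delta\le\eta/2$, the energy $\TP_{q,\delta}$ has a minimizer $\g^\eta_\delta$ in $\HF_\eta$ (Theorem 1.3).
\item[(F3)] As $\delta\to0$, translates of $\g_\delta^\eta$ subconverge in $C^1$ to a right-angled curve $\G^\eta\in\HF_\eta\cap W^{2-1/q,q}$. It minimizes every $\TP_{q,\delta}$, $\delta\le\eta/2$, among the right-angled curves in $\HF_\eta$ (Theorem 1.5, Corollary 1.6).
\item[(F4)] For $\g\in\HC$ and $\delta\le\Lambda(\g)/4$, the value $\TP_{q,\delta}(\g)$ is finite if and only if $\g\in W^{2-1/q,q}$. In that case $|\g'(x)-\g'(y)|\le c(q)\TP_{q,\delta}(\g)^{1/q}|x-y|^{1-2/q}$ (Lemmas 3.3 and 3.5).
\end{enumerate}

The kernel $k$ is the modulus of a partial derivative of the chord direction. D\"ohrer and Dohmen \cite{DD} exploit this fact for embedded curves and attribute it to Blatt. It makes each double point a vortex of a circle-valued map, and our finite part is modelled on the renormalized energy of Bethuel, Brezis and H\'elein \cite{BBH}. The degeneration in Theorem \ref{thm:collapse} resembles the pull-tight of knots described by O'Hara \cite{OH}.

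\subsection{Main results}
Let $Q_\rho=(-\rho,\rho)^2$. Two orthogonal lines, truncated at $\delta$, have energy $\kappa\delta^{2-q}$, where
\[
\kappa=\iint_{\R^2\setminus Q_1}\frac{|x|^q+|y|^q}{(x^2+y^2)^q}\,dx\,dy=\frac8{q-2}\int_0^1\frac{1+z^q}{(1+z^2)^q}\,dz .
\]

\begin{definition}
Put $\HE_{q,\delta}=\TP_{q,\delta}-n\kappa\delta^{2-q}$. Let $\HX$ be the set of right-angled $\g\in\HC\cap W^{2-1/q,q}$ with
\begin{equation}\label{eq:weight}
\int_{\T}\frac{|\g'(x)-\g'(u)|^2}{|x-u|^{q-1}}\,dx<\infty\qquad\text{for all }u\in T(\g).
\end{equation}
The \emph{finite part} of the energy is $\HE_q=\lim_{\delta\to0}\HE_{q,\delta}$ on $\HX$, and $\HE_q=+\infty$ on $\HC\setminus\HX$.
\end{definition}

The limit exists and is finite by Lemma \ref{lem:rep}. On right-angled curves in $\HF_\eta$ we have $\HE_q=\HE_{q,\delta}$ for all $\delta\le\eta$. The Gamma limit found in \cite{LM} sees only the intersection angles. Our first theorem identifies the next term, which sees the shape, and shows that $\HX$ is its natural domain.

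\begin{theorem}[Gamma convergence]\label{thm:gamma}
For every $q>2$ there is $M=M(q,n)\ge2$ with the following property. If
\begin{equation}\label{eq:regime}
\eta_j\to0\qquad\text{and}\qquad0<\delta_j\le\eta_j/M,
\end{equation}
then the functionals equal to $\HE_{q,\delta_j}$ on $\HF_{\eta_j}$ and to $+\infty$ elsewhere Gamma converge to $\HE_q$ on $(\HC,\|\cdot\|_{C^1})$. Moreover, $\HE_q(\G^\eta)\to\inf_{\HC}\HE_q$ as $\eta\to0$.
\end{theorem}

\begin{theorem}[Optimal immersions]\label{thm:main}
There is a universal constant $q_*$ such that the following holds for all $q\ge q_*$ and all compartments.
\begin{enumerate}
\item[(i)] $\HE_q$ attains a finite minimum on $\HC$. Every minimizer is right-angled and satisfies \eqref{eq:weight}.
\item[(ii)] Under \eqref{eq:regime}, both $(\g^{\eta_j}_{\delta_j})$ and $(\G^{\eta_j})$ subconverge in $C^1$, after translations, to minimizers of $\HE_q$ on $\HC$.
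\item[(iii)] Every minimizer $\G$ satisfies
\[
\lim_{\eta\to0}\ \sup_{0<\delta\le\eta/M}\Big|\TP_{q,\delta}(\G)-\min_{\HF_\eta}\TP_{q,\delta}\Big|=0 .
\]
\end{enumerate}
\end{theorem}

For arbitrary $q>2$, straightness can still be replaced by a cone condition. Let $\e_0=\e_0(q)>0$ be the constant of Lemma \ref{lem:D}. Let $\HO_\lambda$ consist of those $\g\in\HC$ with $\Lambda(\g)\ge4\lambda$ whose tangent lines at $x$ and $y$ enclose an angle of at least $\frac\pi2-\e_0$ for all $(x,y)\in Y_\lambda(\g)$. Every right-angled curve lies in $\HO_\lambda$ for small $\lambda$.

\begin{theorem}[Minimizers for all exponents]\label{thm:cone}
For all $q>2$ and $0<\lambda\le\eta_1/2$, the functional $\HE_q$ attains a finite minimum on $\HO_\lambda$.
\end{theorem}

The last two theorems show that Theorem \ref{thm:main} needs a restriction on $q$, and that straightness cannot simply be deleted from the results of \cite{LM}.

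\begin{theorem}[Collapse]\label{thm:collapse}
For every compartment with $n\ge1$ there is $q_0>2$ such that for $2<q<q_0$, some $c>0$ and all small $\eta$,
\[
-n\kappa\,\eta^{2-q}\le\HE_q(\G^\eta)\le-c\,\eta^{2-q}.
\]
In particular $\inf_\HC\HE_q=-\infty$. Under \eqref{eq:regime}, no translates of $(\g^{\eta_j}_{\delta_j})$ or $(\G^{\eta_j})$ have a $C^1$-convergent subsequence.
\end{theorem}

\begin{theorem}[The order of limits matters]\label{thm:order}
Let $q>2$ and $m_\delta=\inf\{\TP_{q,\delta}(\g):\g\in\HC,\ \Lambda(\g)>2\delta\}$. Then $\limsup_{\delta\to0}\delta^{q-2}m_\delta<n\kappa$. No sequence $\g_j\in\HC$ with $\TP_{q,\delta_j}(\g_j)\le(1+o(1))m_{\delta_j}$ and $\delta_j\to0$ converges in $C^1$ to a generic immersion.
\end{theorem}

\noindent\textbf{Remarks.}
1. Minimizers are very flat at their double points, which confirms the expectation of \cite{LM} in a quantitative form. Let $\g\in\HX$, $u\in T(\g)$ and $h=|\g'(u+x)-\g'(u)|$. By (F4), $|\g'-\g'(u)|\ge h/2$ on an interval of length $ch^{q/(q-2)}$ between $u$ and $u+x$. Hence \eqref{eq:weight} gives
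\[
|\g'(u+x)-\g'(u)|=o\big(|x|^{(q-1)(q-2)/(3q-4)}\big).
\]

2. We have not computed $q_*$, and the value given by the proof is very large. For $q_0\le q<q_*$ we do not know whether $\HE_q$ has a minimizer on all of $\HC$.

\medskip
Section \ref{sec:cal} constructs the calibration, and Section \ref{sec:gamma} derives Theorem \ref{thm:gamma} from it. Section \ref{sec:min} contains the coercivity estimate and the proofs of Theorems \ref{thm:main} and \ref{thm:cone}. The counterexamples are in Section \ref{sec:counter}, and two elementary inequalities are proved in the appendix. Constants may depend on $q$ unless they are called universal.

\section{A calibration for the orthogonal cross}\label{sec:cal}

A \emph{cross} is a pair of continuous real functions $\theta_1,\theta_2$ on an interval around $0$. It describes the arcs $X(x)=\int_0^xe^{i\theta_1}$ and $Y(y)=-i\int_0^ye^{i\theta_2}$. We write
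\[
Z(x,y)=X(x)-Y(y)=re^{i\vartheta},\qquad\psi_j=\vartheta-\theta_j,\qquad\e=\psi_2-\psi_1=\theta_1(x)-\theta_2(y).
\]
Then
\begin{equation}\label{eq:der}
r_x=\cos\psi_1,\quad r\vartheta_x=-\sin\psi_1,\quad r_y=\sin\psi_2,\quad r\vartheta_y=\cos\psi_2 .
\end{equation}
The two ordered interactions of the arcs add up to
\[
K=r^{-q}\big(|\sin\psi_1|^q+|\cos\psi_2|^q\big).
\]
The \emph{exchanged} cross $(-\theta_2,-\theta_1)$ has the angles $(\frac\pi2-\psi_2,\frac\pi2-\psi_1)$ at the point $(y,x)$, so exchanging swaps the two summands of $K$.

If $|\e|\le\bar\e<\pi/2$ on a rectangle, then for any two points $z,z'$ of it
\begin{equation}\label{eq:bilip}
|Z(z)-Z(z')|\ge\cos\bar\e\,|z-z'|_\infty .
\end{equation}
Indeed, the chord of one arc is parallel to one of its tangents, and we may project onto the normal of that chord.

\begin{lemma}[Straight crosses]\label{lem:straight}
If $\theta_1\equiv0$ and $\theta_2\equiv a\in(-\frac\pi2,\frac\pi2)$, then $\iint_{\R^2\setminus Q_\delta}K=\kappa(a)\delta^{2-q}$, where $\kappa(0)=\kappa$ and
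\[
\kappa(a)\ge\kappa/\cos a\ge\kappa(1+a^2/2).
\]
\end{lemma}
\begin{proof}
By scaling take $\delta=1$. By symmetry the two summands of $K$ have the same integral. The first is $f(Z)$ with $f(\zeta)=|\operatorname{Im}\zeta|^q|\zeta|^{-2q}$, and $Z=x+iye^{ia}$ has Jacobian $\cos a$. The horizontal slices of $Z(Q_1)$ are intervals of length $2$ at heights in $(-1,1)$. Since $f$ is symmetric decreasing in $\operatorname{Re}\zeta$, its integral outside $Z(Q_1)$ is at least its integral outside $Q_1$.
\end{proof}

We now add a divergence to $K$ so that the sum vanishes to second order at $\e=0$. Write $s=\sin\psi$ and $c=\cos\psi$, and likewise $s_j,c_j$ for $\psi_j$. Define
\[
P(c)=q\int_0^1\tau^{q-1}(1-\tau^2c^2)^{(q-2)/2}\,d\tau,\qquad w(\psi)=cP(c).
\]
Then $0<P\le1$ and $P(c)\ge|s|^{q-2}$. For $c>0$ we have $wc^{q-1}=q\int_0^c\sigma^{q-1}(1-\sigma^2)^{(q-2)/2}d\sigma$. Differentiating, and using $w(\psi+\pi)=-w(\psi)$, we find $w\in C^1(\R)$ and
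\begin{equation}\label{eq:w}
w'=(q-1)sP(c)-q|s|^{q-2}s .
\end{equation}
Let
\[
g(\psi)=\frac{P(1)}{q-2}\cos\psi-\int_0^\psi\sin(\psi-t)w(t)\,dt .
\]
Then $g\in C^3(\R)$ and $g''+g=-w$. Since $w$ is even and $2\pi$-periodic,
\begin{equation}\label{eq:mono}
g(\psi+2\pi)=g(\psi)-b\sin\psi,\qquad b=\int_0^{2\pi}w(t)\cos t\,dt .
\end{equation}
Finally put
\begin{align*}
D_0(\psi_1,\psi_2)&=|s_1|^q-(q-1)g(\psi_2)c_1-g'(\psi_2)s_1+(q-1)g'(\psi_1)s_2-g''(\psi_1)c_2,\\
D(\psi_1,\psi_2)&=D_0(\psi_1,\psi_2)+D_0(\tfrac\pi2-\psi_2,\tfrac\pi2-\psi_1),
\end{align*}
and fix
\[
\beta=\frac1{100\sqrt q}.
\]

\begin{lemma}[The defect]\label{lem:D}
The function $D_0$ is invariant under adding $2\pi$ to both arguments. With $\e=\psi_2-\psi_1$, the following holds.
\begin{enumerate}
\item[(i)] There are $\e_0\in(0,\frac18]$ and $c_q,C_q>0$ such that $|D|\le C_q\e^2$ everywhere, and $D\ge c_q\e^2$ if $|\e|\le\e_0$.
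\item[(ii)] If $q\ge40$ and $|\e|\le3\beta$, then $D_0\ge0$. If in addition $|c_1|\le6\beta$, then $D_0\ge\e^4/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the diagonal, $D_0(\psi,\psi)=|s|^q+wc-(q-2)(gc-g's)$. This vanishes at $\psi=0$. Its derivative vanishes by \eqref{eq:w}, because $(gc-g's)'=ws$. Direct differentiation shows that $\partial_{\psi_2}D_0$ also vanishes on the diagonal. By \eqref{eq:w}, $(\partial_{\psi_2}^2+1)D_0=R(\psi_1,\psi_2)$, where
\[
R(\psi_1,\psi)=|s_1|^q-q|s|^{q-2}s\,s_1+(q-1)P(c)\cos(\psi-\psi_1).
\]
Therefore
\begin{equation}\label{eq:Dint}
D_0(\psi_1,\psi_2)=\int_0^{|\e|}\sin(|\e|-t)\,R(\psi_1,\psi_1+t\operatorname{sgn}\e)\,dt .
\end{equation}
This gives the periodicity and the upper bound in (i). As $R$ is uniformly continuous, it also gives, uniformly as $\e\to0$,
\[
D=\tfrac{q-1}2\,\e^2\big(P(c_1)-|s_1|^q+P(s_1)-|c_1|^q+o(1)\big).
\]
We have $P(c)\ge|s|^q$, with equality only for $c=0$. Since $c_1$ and $s_1$ do not both vanish, (i) follows.

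For (ii), Jensen's inequality and convexity give
\[
P(c)\ge\Big(s^2+\frac{2c^2}{q+2}\Big)^{(q-2)/2}\ge|s|^{q-2}\Big(1+\frac{q-2}{q+2}c^2\Big).
\]
Young's inequality gives $|s_1|^q-q|s|^{q-2}ss_1\ge-(q-1)|s|^q$. With $t=|\psi-\psi_1|\le3\beta$ and $q\ge40$ we obtain
\[
R\ge(q-1)|s|^{q-2}\Big[\Big(1+\frac{q-2}{q+2}\cos t\Big)c^2-(1-\cos t)\Big]\ge(q-1)|s|^{q-2}\big[1.9\,c^2-t^2/2\big].
\]
If $|c_1|\ge6\beta$, then $|c|\ge3\beta\ge t$ along the path of integration, and $R\ge0$.

If $|c_1|\le6\beta$, then $|c|\le9\beta$ along the path. Thus $|s|^{q-2}\ge0.99$, and $c^2\ge0.99(t-t_*)^2$, where $t_*$ is the position of the nearest zero of the cosine. Moreover $0.99\tau\le\sin\tau\le\tau$ on $[0,3\beta]$. Since $\min_{t_*}\int_0^1(1-t)(t-t_*)^2dt=\frac1{36}$, we get
\[
D_0\ge(q-1)\int_0^{|\e|}(|\e|-t)\big[1.8(t-t_*)^2-t^2/2\big]dt\ge(q-1)\e^4\Big(\frac{1.8}{36}-\frac1{24}\Big)\ge\frac{\e^4}4 .\qedhere
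\]
\end{proof}

\begin{proposition}[Calibration]\label{prop:cal}
To each cross with $|\theta_1|,|\theta_2|\le\frac14$ on $[-\rho,\rho]$ one can assign a number $\Psi(\rho)$, depending continuously on $(\theta_1,\theta_2)\in C^0([-\rho,\rho])^2$, such that
\begin{equation}\label{eq:cal}
\iint_{Q_\rho\setminus Q_\delta}K=\iint_{Q_\rho\setminus Q_\delta}r^{-q}D+\Psi(\delta)-\Psi(\rho)\qquad\text{for }0<\delta\le\rho .
\end{equation}
If $|\e|\le\bar\e\le\frac12$ on $Q_\rho$, then, with a universal constant $C$,
\begin{equation}\label{eq:flux1}
|\Psi(\rho)|\le C\Big(1+\frac1{q-2}\Big)(\cos\bar\e)^{1-q}\rho^{2-q}.
\end{equation}
Moreover, with $C_1=C_1(q)$,
\begin{equation}\label{eq:flux2}
|\Psi(\rho)-\kappa\rho^{2-q}|\le C_1\rho^{1-q}\int_{-\rho}^\rho(\theta_1^2+\theta_2^2).
\end{equation}
\end{proposition}
\begin{proof}
Slit $Q_\rho$ along the positive $x$-axis. Since $|Z-(x+iy)|\le(|x|+|y|)/4$, there is a continuous branch of $\vartheta$ within $\frac12$ of the polar angle in $[0,2\pi]$. Put
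\[
G=r^{1-q}g(\psi_2),\qquad H=-r^{1-q}g'(\psi_1).
\]
Then $G$ is $C^1$ in $x$ and $H$ is $C^1$ in $y$. By \eqref{eq:der},
\[
r^{-q}D_0=r^{-q}|s_1|^q+G_x+H_y .
\]
By \eqref{eq:mono}, the value of $H$ below the slit exceeds its value above the slit by $br^{1-q}r_x$. Set
\[
\Phi(\rho)=\int_{\partial Q_\rho}(G\,dy-H\,dx)-\frac b{q-2}\,r(\rho,0)^{2-q},
\]
integrating counterclockwise from $(\rho,0)$. Green's formula on the slit region gives $\iint_{Q_\rho\setminus Q_\delta}(G_x+H_y)=\Phi(\rho)-\Phi(\delta)$. Let $\Psi$ be the sum of $\Phi$ and the same quantity for the exchanged cross. This proves \eqref{eq:cal}. The bound \eqref{eq:flux1} follows from \eqref{eq:bilip}, $|w|\le1$ and $\psi_j\in[-1,2\pi+1]$.

For \eqref{eq:flux2} we may take $\rho=1$ by scaling. Let $f(t)$ be the value of $\Psi(1)$ for the cross $(t\theta_1,t\theta_2)$, $|t|\le1$. On $\partial Q_1$ we have $r\ge\cos\frac12$, $|\partial_tZ|\le\|\theta\|_{L^1}$ and $|\partial_t^2Z|\le\|\theta\|_{L^2}^2$. Point values of $\theta_j$ occur only under an integral in the variable of $\theta_j$, and $g\in C^3$. Hence $|f''|\le C\|\theta\|_{L^2}^2$, and $f'(0)$ is linear in $(\theta_1,\theta_2)$.

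Extend the $\theta_j$ to $\R$ by constants and let the outer radius in \eqref{eq:cal} tend to infinity. By \eqref{eq:flux1} and Lemma \ref{lem:D}(i),
\[
f(t)=\iint_{\R^2\setminus Q_1}K+O(t^2),
\]
with $K$ computed for $(t\theta_1,t\theta_2)$. So $f(0)=\kappa$. If $\theta_2\equiv0$, reflection in the real axis shows that the integral is even in $t$. If $\theta_1\equiv0$, reflection in the imaginary axis does the same. By linearity $f'(0)=0$ in all cases, and \eqref{eq:flux2} follows.
\end{proof}

\section{The finite part and Gamma convergence}\label{sec:gamma}

Let $\g\in\HC$. After a rigid motion, the arcs $X(x)=\g(u_i+x)$ and $Y(y)=\g(v_i\pm y)$ form a cross with $\theta_1(0)=0$. We choose the sign so that $a_i:=\theta_2(0)\in(-\frac\pi2,\frac\pi2)$. The intersection angle is then $\frac\pi2-|a_i|$. An index $i$ on $K$, $\e$ or $\Psi$ refers to this cross, and we abbreviate
\[
\HD_i(\Omega)=\iint_\Omega r^{-q}D .
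\]
If $|\e_i|\le\frac18$ on $Q_\rho$, then $|\theta_1|,|\theta_2|\le\frac14$, so Proposition \ref{prop:cal} applies. Note that $\g\in\HO_\rho$ means that $\Lambda(\g)\ge4\rho$ and $|\e_i|\le\e_0$ on $Q_\rho$ for all $i$.

\begin{lemma}[Representation]\label{lem:rep}
The limit defining $\HE_q$ on $\HX$ exists and is finite. For every $\g\in\HO_\rho$,
\begin{equation}\label{eq:rep}
\HE_q(\g)=\TP_{q,\rho}(\g)+\sum_{i=1}^n\big(\HD_i(Q_\rho)-\Psi_i(\rho)\big)\in(-\infty,\infty].
\end{equation}
\end{lemma}
\begin{proof}
By (F4), Lemma \ref{lem:D}(i), \eqref{eq:bilip} and Lemma \ref{lem:hardy}, the right-hand side is finite exactly when $\g\in\HX$. Any $\g\in\HX$ lies in some $\HO_\rho$, and \eqref{eq:cal} gives
\[
\HE_{q,\delta}(\g)=\TP_{q,\rho}(\g)+\sum_i\big(\HD_i(Q_\rho\setminus Q_\delta)-\Psi_i(\rho)+\Psi_i(\delta)-\kappa\delta^{2-q}\big).
\]
By \eqref{eq:flux2} and \eqref{eq:weight},
\[
|\Psi_i(\delta)-\kappa\delta^{2-q}|\le C_1\int_{-\delta}^\delta(\theta_1^2+\theta_2^2)|x|^{1-q}dx\to0 .\qedhere
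\]
\end{proof}

We now fix $M$. Let $a_*=\min\{\e_0/2,\beta/8\}$ and $N=\max\{2C_1,(n\kappa+1)/a_*^2\}$. Choose $M\ge2$ with $\frac\kappa2(M^{q-2}-1)\ge N$.

\begin{lemma}[Lower bound on $\HF_\eta$]\label{lem:lower}
Let $\g\in\HF_\eta$, $\delta\le\eta/M$ and $\HE_{q,\delta}(\g)\le\eta^{2-q}$. Then $|a_i|\le a_*$ for all $i$.

Suppose further that $\rho_i\ge\eta$ and $|\e_i|\le\frac18$ on $Q_{\rho_i}$. Put $I_i=B_{\rho_i}(u_i)$ and $J_i=B_{\rho_i}(v_i)$. Then the $2n$ squares $I_i\times J_i$ and $J_i\times I_i$ are disjoint. If $U$ is their complement in $\T^2$, then
\begin{equation}\label{eq:lower}
\HE_{q,\delta}(\g)\ge\iint_Uk^q+\sum_{i=1}^n\big(\HD_i(Q_{\rho_i}\setminus Q_\eta)-\Psi_i(\rho_i)\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:straight},
\begin{equation}\label{eq:core}
\iint_{Q_\eta\setminus Q_\delta}K_i-\kappa\delta^{2-q}=(\kappa(a_i)-\kappa)(\delta^{2-q}-\eta^{2-q})-\kappa\eta^{2-q}\ge(Na_i^2-\kappa)\eta^{2-q}.
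\end{equation}
Summing over $i$ gives $N\sum a_i^2\le n\kappa+1$, so $|a_i|\le a_*$.

On each $I_i$ and $J_i$ the tangent angle oscillates by at most $\frac14$. Since $\g$ is closed, neither one such interval nor the union of two overlapping ones covers $\T$. Suppose that two of the squares, $I\times J$ and $I'\times J'$, meet. On the rectangle $(I\cup I')\times(J\cup J')$ the tangents then deviate from orthogonality by at most $\frac18+\frac12<\frac\pi2$. By \eqref{eq:bilip}, $\g(x)-\g(y)$ has at most one zero there. So the two squares have the same centre and coincide.

By \eqref{eq:flux2} and $N\ge2C_1$, the right-hand side of \eqref{eq:core} is at least $-\Psi_i(\eta)$. Adding \eqref{eq:cal} for $Q_{\rho_i}\setminus Q_\eta$ yields \eqref{eq:lower}.
\end{proof}

\begin{lemma}[Straightening]\label{lem:recovery}
For $\g\in\HX$ and all small $\eta$ there are right-angled $\g_\eta\in\HF_\eta\cap\HX$ such that $\g_\eta\to\g$ in $C^1$ and $\HE_q(\g_\eta)\to\HE_q(\g)$ as $\eta\to0$.
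\end{lemma}
\begin{proof}
Let $\sigma=2\eta$, and fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. For each $u\in T(\g)$ put $f(x)=\g(u+x)-\g(u)-x\g'(u)$ and $f_\sigma=\chi(\cdot/\sigma)f$. Replace $\g(u+x)$ by $\g(u+x)-f_\sigma(x)$, and call the new curve $\tilde\g$.

Then $\tilde\g\to\g$ in $C^1$. For small $\eta$ it therefore lies in the same compartment and has the same double points, with the same tangents there. Let $\g_\eta$ be $\tilde\g$ rescaled to length one and parametrized by arclength. Then $\g_\eta\in\HF_\eta$ is right-angled, and $\g_\eta\to\g$ in $C^1$.

Fix $\rho$ so small that $\g$ and, for small $\eta$, all $\g_\eta$ lie in $\HO_\rho$. In \eqref{eq:rep} the terms $\Psi_i(\rho)$ converge. So do the integrals, apart from the contributions of $Q_t$ and of $\{|x-y|<t\}$, for any fixed small $t$. It remains to show that these contributions are small as $t\to0$, uniformly in small $\eta$. The changes of parameter are uniformly bilipschitz, so we may estimate with $\tilde\g$.

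\emph{Near the double points.} We have
\[
|\tilde\g'(u+x)-\g'(u)|\le|f'(x)|+\frac C\sigma\,\mathbf 1_{\{\sigma\le|x|\le2\sigma\}}\int_{-2\sigma}^{2\sigma}|f'| .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{-t}^t|\tilde\g'(u+x)-\g'(u)|^2|x|^{1-q}dx\le C\int_{-2t}^{2t}|f'|^2|x|^{1-q}dx .
\]
By \eqref{eq:weight} and Lemmas \ref{lem:D}(i) and \ref{lem:hardy}, $\HD_i(Q_t)$ is uniformly small.

\emph{Near the diagonal.} There $k(x,y)\le C|x-y|^{-1}\int_0^1|\tilde\g'(x+\tau(y-x))-\tilde\g'(x)|\,d\tau$. Jensen's inequality and a substitution give
\[
\iint_{|x-y|<t}k^q\le C\iint_{|x-y|<t}\frac{|\tilde\g'(x)-\tilde\g'(y)|^q}{|x-y|^q}.
\]
So it suffices to show that $[f_\sigma']\to0$, where $[\,\cdot\,]$ is the $W^{1-1/q,q}$ seminorm. If $\phi(0)=\phi'(0)=0$, Morrey's inequality bounds the $W^{2-1/q,q}(-3,3)$ norm of $\phi$ by $C[\phi']_{(-3,3)}$. Hence $[(\chi\phi)']_\R\le C[\phi']_{(-3,3)}$. Rescaling gives $[f_\sigma']_\R\le C[f']_{(-3\sigma,3\sigma)}\to0$.
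\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Lemma \ref{lem:recovery} provides recovery sequences, since $\HE_{q,\delta}(\g_\eta)=\HE_q(\g_\eta)$. By (F3) it also gives $\HE_q(\G^\eta)\le\HE_q(\g_\eta)$, which proves the last assertion.

For the lower bound let $\g_j\in\HF_{\eta_j}$ converge in $C^1$ to $\g\in\HC$, with $\HE_{q,\delta_j}(\g_j)$ bounded above. By transversality the parameters of the double points converge. By Lemma \ref{lem:lower} the limit satisfies $|a_i|\le\e_0/2$. Thus there is $\rho>0$ with $\g,\g_j\in\HO_\rho$ for large $j$. Apply \eqref{eq:lower} with $\rho_i=\rho$. The integrands are nonnegative and converge almost everywhere, and the $\Psi_i(\rho)$ converge. Fatou's lemma and \eqref{eq:rep} give $\liminf\HE_{q,\delta_j}(\g_j)\ge\HE_q(\g)$.
\end{proof}

\section{Minimizing the finite part}\label{sec:min}

The closest-pair argument in the next proof is adapted from \cite[Proposition 3.7]{LM}.

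\begin{lemma}[Compactness]\label{lem:compact}
Let $q>2$, $\rho>0$ and $\g_j\in\HC$. Suppose that $\Lambda(\g_j)\ge4\rho$, that $|\e_i|\le\frac18$ on $Q_\rho$ at all double points, and that $\sup_j\TP_{q,\rho}(\g_j)<\infty$. Then translates of the $\g_j$ subconverge in $C^1$ to a curve in $\HC$.
\end{lemma}
\begin{proof}
By (F4) the tangents are equicontinuous. We may thus assume that $\g_j\to\g$ in $C^1$, and that the parameters of the double points converge to $2n$ distinct limits. By \eqref{eq:bilip}, each closed limit square contains exactly one zero of $\g(x)-\g(y)$, and this intersection is transverse.

Choose $\tau>0$ with $|\g_j(x)-\g_j(y)|\ge|x-y|/2$ for $|x-y|\le\tau$ and all $j$. On the compact set $A_j=\{|x-y|\ge\tau\}\setminus Y_\rho(\g_j)$ the function $|\g_j(x)-\g_j(y)|$ has a minimum $d_j>0$. On $\partial A_j$ it is at least $\min\{\tau,\rho\}/2$.

Suppose that $d_j\to0$ along a subsequence. Then the minimum is attained at an interior point, where the chord is orthogonal to the tangents. On the square of side $d_j/5$ centred at this point, chords have length at most $1.2\,d_j$. So this square lies in $A_j$, and equicontinuity gives $k\ge1/(2d_j)$ on it for large $j$. Hence $\TP_{q,\rho}(\g_j)\ge(d_j/5)^2(2d_j)^{-q}\to\infty$, a contradiction.

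Therefore $\g$ has no further self-intersections and is generic. It lies in $\HC$ because compartments are open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The infimum is less than $+\infty$ by (F1). By \eqref{eq:rep} and \eqref{eq:flux1}, $\HE_q\ge\TP_{q,\lambda}-C$ on $\HO_\lambda$. So Lemma \ref{lem:compact} applies to minimizing sequences. The set $\HO_\lambda$ is closed in $\HC$, and $\HE_q$ is lower semicontinuous because it is a Gamma limit.
\end{proof}

To dispense with the cone condition, we follow each cross up to the first radius $\rho_i$ at which it bends noticeably or comes close to another double point. The boundary term in \eqref{eq:lower} then costs a universal multiple of $\rho_i^{2-q}$. For large $q$, the reason for stopping produces much more energy than that.

\begin{proposition}[Coercivity]\label{prop:coercive}
There is a universal $q_*\ge40$ with the following property. Let $q\ge q_*$, $\g\in\HF_\eta$, $\delta\le\eta/M$ and $\HE_{q,\delta}(\g)\le\eta^{2-q}$. Then there are radii $\rho_i\ge\eta$ such that $|\e_i|\le3\beta$ on $Q_{\rho_i}$, $\Lambda(\g)\ge\min_i\rho_i/100$, and
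\[
\HE_{q,\delta}(\g)\ge\frac12\iint_Uk^q+\sum_{i=1}^n\rho_i^{2-q},
\]
with $U$ as in Lemma \ref{lem:lower}.
\end{proposition}
\begin{proof}
\emph{Step 1: The radii.} Let $q\ge40$. Let $d_i$ be the distance from $\{u_i,v_i\}$ to the rest of $T(\g)$, with $d_1=\infty$ if $n=1$. Let $\rho_i$ be the largest $\rho\le100d_i$ such that the $i$-th cross satisfies $|\theta_j-\theta_j(0)|\le\beta$ on $[-\rho,\rho]$ for $j=1,2$. Then $\rho_i\ge\eta$. Since $|a_i|\le\beta/8$, we have $|\e_i|\le3\beta$ on $Q_{\rho_i}$. In particular $I_i\cap J_i=\emptyset$, and the bound on $\Lambda(\g)$ follows.

Write $\mu_i=\rho_i^{2-q}$, $S=\sum\mu_i$ and $\HD_i=\HD_i(Q_{\rho_i}\setminus Q_\eta)$. By Lemma \ref{lem:D}(ii), $\HD_i\ge0$. Since $(\cos3\beta)^{1-q}\le2$, inequalities \eqref{eq:lower} and \eqref{eq:flux1} give a universal $C_0$ with
\begin{equation}\label{eq:start}
\HE_{q,\delta}(\g)\ge\iint_Uk^q+\sum_i\HD_i-C_0S .
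\end{equation}
Let $\Pi$ be the set of pairs $(x,y)$ whose tangent lines enclose an angle of at most $\pi/6$. Then $\Pi\subset U$. Call $i\ne j$ \emph{neighbours} if a parameter of $i$ and a parameter of $j$ are consecutive in $T(\g)$. Each index has at most four neighbours.

\emph{Step 2: Three alternatives.} We claim that there is $A=A(q)$, with $A\to\infty$ as $q\to\infty$, such that every $i$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\HD_i\ge A\mu_i$;
\item[(b)] the integral of $k^q$ over $\Pi\cap((I_i\cup J_i)\times\T)$ is at least $A\mu_i$;
\item[(c)] some neighbour $j$ of $i$ has $\rho_j\le\rho_i/2$.
\end{enumerate}
Write $\rho=\rho_i$ and $d=d_i$.

Suppose first that $\rho=100d$. After relabelling, $|u_i-u_j|=d$ for a neighbour $j$. If (c) fails, then $\rho_j>50d$. Normalize $\g(u_i)=0$ and $\g'(u_i)=1$. Then $\g(v_j)=\g(u_j)$ lies within $\beta d$ of $d$ or of $-d$. The tangent lines on $B_d(v_i)$ and $B_d(v_j)$ are within $2\beta$ and $3\beta$, respectively, of the vertical. Thus $B_d(v_i)\times B_d(v_j)\subset\Pi$. On this square $|\g(y)-\g(x)|\le3d$, and the numerator of $k$ is at least $d-12\beta d\ge d/2$. Hence $k\ge1/(18d)$, and (b) holds with the factor $4\cdot10^{-4}(100/18)^q$.

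Now let $\rho<100d$, so that $|\theta_j-\theta_j(0)|=\beta$ at one of the four endpoints. Let $c_M$ be the constant of Lemma \ref{lem:morrey}, and put
\[
\nu=\min\{c_M/8,1\},\qquad\ell=\nu\beta\rho .
\]
Suppose that the tangent angle oscillates by at least $\beta/4$ on an interval $B$ of length $\ell$ in $I_i$ or $J_i$. Then $B\times B\subset\Pi$, and Lemma \ref{lem:morrey} gives $\iint_{B\times B}k^q\ge\ell^2(2/\rho)^q$. So (b) holds with the factor $\nu^2\beta^22^q$.

Suppose finally that there is no such interval. We treat the case $|\theta_2(\rho)-\theta_2(0)|=\beta$. The endpoint $-\rho$ is analogous, and for $\theta_1$ one uses the exchanged cross and the second summand of $D$. Let $|x|\le\ell/4$ and $\rho-\ell\le y\le\rho-\ell/2$. Then $\theta_2(y)\ne\theta_2(0)$, so $y>\eta$. Moreover,
\[
|\e|\ge\frac{3\beta}4-\frac\beta4-\frac\beta8=\frac{3\beta}8,\qquad0.9\rho\le r\le\rho-\frac\ell4 ,
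\]
and
\[
|\cos\psi_1|=\frac{|\operatorname{Re}(e^{-i\theta_1(x)}Z)|}r\le\frac{|x|+3\beta y}r\le4\beta .
\]
By Lemma \ref{lem:D}(ii), $D\ge\beta^4/256$ on this square, whose area is $\ell^2/4$. Hence
\[
\HD_i\ge\frac{\ell^2\beta^4}{1024}\Big(\rho-\frac\ell4\Big)^{-q}\ge\frac{\nu^2\beta^6}{1024}\,e^{\nu\beta q/4}\,\mu_i .
\]
Since $\beta q=\sqrt q/100$ and $\nu$ is universal, all three factors tend to infinity with $q$. This proves the claim.

\emph{Step 3: Summation.} The indices of type (c) contribute at most $4\cdot2^{2-q}S\le S/2$ to $S$. Those of type (a) contribute at most $A^{-1}\sum\HD_i$.

Go through the indices of type (b) in order of increasing $\rho_i$. Select $i$ if $I_i\cup J_i$ is disjoint from the corresponding sets of the indices already selected. Assign every $j$ of type (b) to a selected $i$ with $\rho_i\le\rho_j$ and $(I_i\cup J_i)\cap(I_j\cup J_j)\ne\emptyset$.

Consider the $j$ assigned to $i$ with $2^m\rho_i\le\rho_j<2^{m+1}\rho_i$. Each has a parameter within $3\cdot2^m\rho_i$ of $u_i$ or $v_i$. These parameters are at least $2^m\rho_i/100$ apart, because $d_j\ge\rho_j/100$. So there are at most $1202$ such $j$ for each $m\ge0$. Summing over $m$, the $\mu_j$ assigned to $i$ add up to at most $2500\mu_i$. The sets in (b) are disjoint for the selected indices. Altogether,
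\[
S\le\frac{5000}A\Big(\iint_Uk^q+\sum_i\HD_i\Big).
\]
Choose $q_*$ so that $A\ge10^4(C_0+1)$ for $q\ge q_*$. Then $(C_0+1)S$ is at most half of the bracket, and \eqref{eq:start} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:regime}, and let $\g_j$ be $\g^{\eta_j}_{\delta_j}$ or $\G^{\eta_j}$. By (F1)--(F3) and Lemma \ref{lem:recovery},
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\HE_{q,\delta_j}(\g_j)\le\inf_\HC\HE_q<\infty .
\end{equation}
So Proposition \ref{prop:coercive} applies for large $j$. It bounds $\iint_Uk^q$ and gives $\rho>0$, independent of $j$, such that all radii are at least $400\rho$. Thus $\Lambda(\g_j)\ge4\rho$. On $Q_{\rho_i}\setminus Q_\rho$ we have $K_i\le2(\rho\cos3\beta)^{-q}$, so $\TP_{q,\rho}(\g_j)$ is bounded.

By Lemma \ref{lem:compact}, translates of the $\g_j$ subconverge in $C^1$ to some $\G\in\HC$. Theorem \ref{thm:gamma} and \eqref{eq:limsup} give $\HE_q(\G)\le\inf_\HC\HE_q$. This proves (i) and (ii).

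The same argument applies to every subsequence, so $\min_{\HF_{\eta_j}}\HE_{q,\delta_j}\to\min_\HC\HE_q$ whenever \eqref{eq:regime} holds. Since $\HE_{q,\delta}(\G)\to\HE_q(\G)$ for every minimizer $\G$, (iii) follows.
\end{proof}

\section{Failure of compactness}\label{sec:counter}

\subsection{Exponents close to two}
\begin{proof}[Proof of Theorem \ref{thm:collapse}]
The lower bound follows from $\HE_q(\G^\eta)=\HE_{q,\eta}(\G^\eta)$.

For the upper bound take a smooth curve in the compartment. Choose a short arc of it, without double points, on the boundary of the unbounded complementary region. The rest of the curve lies in a closed topological disc whose interior misses this arc: remove from the sphere a thin neighbourhood of the arc and of a path joining it to infinity.

By an isotopy of the plane we may therefore assume the following. Outside a compact subset of the open unit disc, the curve agrees with a smooth convex curve $\Sigma$ such that $\Sigma\cap\{|z|\le2\}=[-2,2]$. By (F1) we may also assume that it is $C^{1,1}$, right-angled, and straight near its double points.

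Shrink the part in the unit disc by a factor $t\in(0,1]$ and fill in with horizontal segments. This gives a path of generic curves $\g_t$, all in the same compartment. Their lengths $L_t$ are bounded above and away from zero.

Let $\zeta$ be the part of $\g_1$ in the unit disc, extended by two horizontal rays. Fix $h\le\Lambda(\zeta)/2$ such that $\zeta$ is straight within arclength $h$ of its double points. Outside $Y_h(\zeta)$ the kernel $k$ is at most $C/(1+|x-y|)$, and it vanishes if both points lie on the rays. So $\TP_{q,h}(\zeta)$ is bounded for $2\le q\le3$. Since $\kappa\to\infty$ as $q\downarrow2$, there is $q_0>2$ with
\[
e_q:=\TP_{q,h}(\zeta)-n\kappa h^{2-q}<0\qquad\text{for }2<q<q_0 .
\]

For pairs of points of $\g_t$ that are not both in $\{|z|\le2\}$, the kernel is bounded uniformly in $t$. Thus $\TP_{q,th}(\g_t)\le t^{2-q}\TP_{q,h}(\zeta)+C$. For small $t$ the normalized curve $\g_t/L_t$ is right-angled, lies in $\HF_{th/L_t}$, and satisfies
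\[
\HE_q(\g_t/L_t)\le L_t^{q-2}\big(e_qt^{2-q}+C\big).
\]
Taking $t=\eta h^{-1}\sup_\tau L_\tau$ and using (F3) gives the upper bound.

Now let $\g_j$ be $\g^{\eta_j}_{\delta_j}$ or $\G^{\eta_j}$. Then $\HE_{q,\delta_j}(\g_j)\le\HE_q(\G^{\eta_j})\to-\infty$, and Lemma \ref{lem:lower} gives $|a_i|\le\e_0/2$. Suppose that a subsequence of translates converges in $C^1$. Its tangents are equicontinuous, so there is a fixed $\rho>0$ with $|\e_i|\le\e_0$ on $Q_\rho$ at all double points. Then \eqref{eq:lower} and \eqref{eq:flux1} bound $\HE_{q,\delta_j}(\g_j)$ from below, a contradiction.
\end{proof}

\subsection{Bending inside the truncated region}
Condition \eqref{eq:regime} keeps the curve straight inside $Q_\delta$. Without this condition the orthogonal cross is unstable.

\begin{proof}[Proof of Theorem \ref{thm:order}]
\emph{Step 1: A better cross.} Let $0<h<\frac12$ and $\phi\in C_c^\infty((0,h))$ with $\int\phi'^2=1$. Then $\int\phi^2\le h^2$. Consider the imaginary axis, with points $iy$, and the graph $\xi\mapsto\xi+it\phi(\xi)$. The graph has excess length $l_t=t^2/2+O(t^4)$. Truncation at arclength $1$ therefore removes the set $\{|y|<1,\ -1<\xi<1-l_t\}$.

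With respect to $d\xi\,dy$, the interaction of the two curves has the density
\[
F_t=\frac{|y-t\phi+t\xi\phi'|^q(1+t^2\phi'^2)^{(1-q)/2}+|\xi|^q(1+t^2\phi'^2)^{1/2}}{(\xi^2+(y-t\phi)^2)^q}.
\]
Its truncated integral differs from $\kappa$ by
\[
\int_{|y|>1}\int_0^h(F_t-F_0)\,d\xi\,dy+\int_{-1}^1\int_{1-l_t}^1F_0\,d\xi\,dy .
\]
The first term is even in $t$, as the substitution $y\mapsto-y$ shows. In its $t^2$-coefficient, the factor $(1+t^2\phi'^2)^{(1-q)/2}$ contributes
\[
\frac{1-q}2\int_{|y|>1}|y|^{-q}dy+O(h^2)=-1+O(h^2).
\]
The other contributions are bounded by $C\int(\phi^2+\xi^2\phi'^2)\le Ch^2$.

For the self-interaction of the graph we have $k(\xi,\xi')\le C|t|/(1+|\xi-\xi'|)$, and $k=0$ unless $\xi$ or $\xi'$ lies in $(0,h)$. So this energy is $O(|t|^q)=o(t^2)$. The total truncated energy is therefore
\[
\kappa'=\kappa+t^2\Big(-1+\int_0^1\frac{1+y^q}{(1+y^2)^q}\,dy+O(h^2)\Big)+o(t^2).
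\]
The integral is less than $1$. Choosing first $h$ and then $t$ small, we get $\kappa'<\kappa$.

\emph{Step 2: Insertion.} Insert this perturbation, scaled by a small factor $\sigma$, at every double point of the curve in (F1). The resulting curve $\g_\sigma$ lies in the same compartment and has length $L=1+n\sigma l_t$. Pairs that do not lie within one of the original straight crosses contribute a bounded amount. Hence $\TP_{q,\sigma}(\g_\sigma)\le n\kappa'\sigma^{2-q}+C$. Every small $\delta$ has the form $\sigma/L$, and by scaling
\[
\delta^{q-2}\TP_{q,\delta}(\g_\sigma/L)=\sigma^{q-2}\TP_{q,\sigma}(\g_\sigma)\le n\kappa'+o(1).
\]
This proves the first assertion.

\emph{Step 3: Convergent sequences.} Suppose that $\g_j\in\HC$ converges in $C^1$ to a generic immersion and that $\delta_j\to0$. Rescaled by $1/\delta_j$, the $i$-th cross of $\g_j$ converges locally uniformly to a straight cross with some angle $a_i$. Fatou's lemma and Lemma \ref{lem:straight} give
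\[
\liminf_{j\to\infty}\delta_j^{q-2}\TP_{q,\delta_j}(\g_j)\ge\sum_i\kappa(a_i)\ge n\kappa .
\]
Together with the first assertion, this proves the second.
\end{proof}

\appendix
\section{Auxiliary statements}

\begin{lemma}\label{lem:hardy}
Let $q>2$, $\theta_1,\theta_2\in C^0([-\rho,\rho])$ and $\theta_1(0)=0$. Put
\[
H_1=\iint_{Q_\rho}\frac{(\theta_1(x)-\theta_2(y))^2}{\max\{|x|,|y|\}^q}\,dx\,dy,\qquad H_2=\int_{-\rho}^\rho\frac{\theta_1^2+\theta_2^2}{|x|^{q-1}}\,dx .
\]
Then $H_1\le C(q)H_2$. If $H_1<\infty$, then $\theta_2(0)=0$ and $H_2<\infty$.
\end{lemma}
\begin{proof}
The inequality follows from $\int_\R\max\{|x|,|y|\}^{-q}dy=C|x|^{1-q}$.

Let $H_1<\infty$. The weight is not integrable at the origin, so $\theta_2(0)=0$. Put $A_m=\{2^{-m-1}\rho<|x|<2^{-m}\rho\}$. Let $b_m$ be the larger of the root mean squares of $\theta_1$ and $\theta_2$ over $A_m$. Let $e_m$ be the larger of the root mean squares of $\theta_1(x)-\theta_2(y)$ over $A_m\times A_{m+1}$ and $A_{m+1}\times A_m$. Then $b_m\le e_m+b_{m+1}$ and $b_m\to0$. With $p=2^{(q-2)/2}>1$ this gives
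\[
p^mb_m\le\sum_{l\ge0}p^{-l}\,p^{m+l}e_{m+l}.
\]
Since $H_1<\infty$, the sequence $(p^me_m)$ is square summable. Hence so is $(p^mb_m)$, which means that $H_2<\infty$.
\end{proof}

\begin{lemma}\label{lem:morrey}
There is a universal $c_M>0$ with the following property. If the tangent angle $\theta$ of a unit speed $C^1$ arc has oscillation $\omega\le1$ on an interval $B$ of length $\ell$, then $\iint_{B\times B}k^q\ge\ell^2(c_M\omega/\ell)^q$ for all $q\ge3$.
\end{lemma}
\begin{proof}
For $x<y$ in $B$, the direction $\vartheta$ of the chord lies in the range of $\theta$. So
\[
|\theta(x)-\theta(y)|\le2|\sin(\theta(x)-\vartheta)|+2|\sin(\theta(y)-\vartheta)|\le2|x-y|\big(k(x,y)+k(y,x)\big).
\]
Morrey's inequality for $W^{2/3,3}(B)$ (see \cite[Theorem 8.2]{DPV}), scaling and H\"older's inequality give, with universal constants,
\[
\omega\le C\ell^{1/3}\Big(\iint_{B\times B}\frac{|\theta(x)-\theta(y)|^3}{|x-y|^3}\Big)^{1/3}\le C'\ell\Big(\ell^{-2}\iint_{B\times B}k^q\Big)^{1/q}.\qedhere
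\]
\end{proof}

\end{document}
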